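\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,noline,noend]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hi}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bz}{\overline{z}}
\newcommand{\bw}{\overline{w}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmin}{argmin}

\title{Convergence and Cycling of Bregman Golden Ratio\\ Algorithms for Variational Inequalities}
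\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tam and Uteda introduced two Bregman versions of the golden ratio algorithm for monotone variational inequalities. Their theorem for the adaptive version assumes a bounded domain and a small maximal step-size, and they asked whether the method converges more generally. We show that it can fail: for every maximal step-size and every growth factor above one, it cycles on some smooth convex minimisation problem over a simplex with the Kullback--Leibler divergence. We then add an explicit safeguard to the step-size rule, which is triggered only finitely often and involves no backtracking. With it, the method converges under a local Lipschitz condition, on unbounded domains, for any maximal step-size, and without strong convexity of the kernel. For fixed step-sizes, we extend convergence to relatively Lipschitz operators and to all averaging parameters $\phi\in(1,2]$. This range is sharp, although the Euclidean range is $(1,3)$. Both methods have an $O(1/k)$ ergodic rate. Their iterates converge if there is an interior solution and, for boundary solutions, under polyhedral or paramonotone structure.
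\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Hi$ be a finite-dimensional real Hilbert space. The subject of this paper is the \emph{Variational Inequality (VI)}
\begin{equation}\label{eq:VI}
\text{find } z^*\in\Hi \text{ such that } \ip{F(z^*)}{z-z^*}+g(z)-g(z^*)\geq 0\quad\forall z\in\Hi,
\end{equation}
where $F$ is monotone and $g$ is proper, lower semicontinuous (l.s.c.) and convex. It includes convex-concave saddle-point problems, for which $F=(\nabla_xf,-\nabla_yf)$, and composite convex minimisation, for which $F=\nabla f$.

Malitsky's \emph{Golden RAtio ALgorithm (GRAAL)} \cite{M} solves \eqref{eq:VI} using one evaluation of $F$ and one proximal step per iteration. Its adaptive form needs only local Lipschitz continuity, and its explicit step-sizes may grow geometrically. Tam and Uteda \cite{TU} replaced the Euclidean distance by the Bregman distance $D_h$ of a $\sigma$-strongly convex kernel $h$. The resulting iteration is Algorithm~\ref{alg:B}.

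\begin{algorithm}[!htb]
\caption{The Bregman golden ratio iteration \cite{TU}.}\label{alg:B}
\KwIn{$z_0,z_1\in\dom g\cap\intr\dom h$, $\bz_0\in\intr\dom h$, $\phi>1$, positive step-sizes $(\lambda_k)_{k\geq0}$.}
\For{$k=1,2,\dots$}{
Compute
\begin{align}
\bz_k&=(\nabla h)^{-1}\left(\frac{(\phi-1)\nabla h(z_k)+\nabla h(\bz_{k-1})}{\phi}\right),\label{eq:avg}\\
z_{k+1}&=\argmin_{z\in\Hi}\left\{\ip{F(z_k)}{z}+g(z)+\frac{1}{\lambda_k}D_h(z,\bz_k)\right\}.\label{eq:step}
\end{align}}
\end{algorithm}

Two step-size rules are studied in \cite{TU}. The first, \emph{B-GRAAL}, takes $\phi=\varphi:=\frac{1+\sqrt5}{2}$ and a constant step-size $\lambda\leq\frac{\sigma\varphi}{2L}$, where $L$ is a Lipschitz constant of $F$. The second, \emph{B-aGRAAL}, is the case $q=2$, $c=\sigma\phi^2/4$ of
\begin{equation}\label{eq:rule}
\lambda_k=\min\left\{\rho\lambda_{k-1},\ \frac{c}{\lambda_{k-2}^{q-1}}\frac{\|z_k-z_{k-1}\|^q}{\|F(z_k)-F(z_{k-1})\|^q},\ \lambda_{\max}\right\}.
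\end{equation}
In step-size rules, a fraction with zero denominator is read as $+\infty$. The convergence theorem for B-aGRAAL \cite[Theorem~4.4]{TU} requires a bounded domain and $\lambda_{\max}$ of order $1/L$, so it does not cover the intended use of the method. Three questions are raised in \cite[Section~6]{TU}: whether B-aGRAAL converges more generally, whether strong convexity of $h$ can be relaxed, and whether Lipschitz continuity can be replaced by a condition relative to $h$.

Most later progress concerns the Euclidean case. Alacaoglu, B\"ohm and Malitsky \cite{ABM} treated $\phi=2$ when $g$ is an indicator function. Soe, Tam and Vetrivel \cite{STV} showed that the exact Euclidean range is $1<\phi<3$, and analysed \eqref{eq:rule} with $q=1$ and no $\lambda_{\max}$; see \cite{OTL} for another adaptive method. In the Bregman case, Kumar and Vetrivel \cite{KV} avoid the need to know $L$. They retain global Lipschitz continuity and strong convexity, and allow only summable relative increases of the step-size. Ou, Latafat and Themelis \cite{OLT} give an adaptive Bregman method without strong convexity, but for minimisation problems only.

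This paper addresses all three questions. First, the restriction on $\lambda_{\max}$ cannot simply be dropped. For all $\phi,\rho>1$, $q\geq1$ and $c,\lambda_{\max}>0$, the rule \eqref{eq:rule} can cycle when a smooth convex function is minimised over a simplex with the Kullback--Leibler (KL) divergence (Theorem~\ref{thm:cycle}). Second, a computable test detects the cause of failure, and lowering the cap on the step-size when the test fails restores convergence (Theorem~\ref{thm:adaptive}). This result needs no bounded domain, no small $\lambda_{\max}$ and no strong convexity. For kernels with a positive symmetry coefficient and suitable $\phi,\rho$, the test never fails, so the unmodified method converges (Corollary~\ref{cor:sym}). Third, B-GRAAL converges for relatively Lipschitz operators and every $\phi\in(1,2]$ (Theorem~\ref{thm:fixed}), whereas for each $\phi>2$ it can cycle with any step-size (Theorem~\ref{thm:sharp}).

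Solutions on the boundary of $\dom h$ need separate treatment. The proofs in \cite{TU} pass to a limit in $\nabla h$ at a cluster point, which is justified only in $\intr\dom h$ (Remark~\ref{rem:gap}). Orabona \cite{O} pointed out the same difficulty for optimistic mirror descent, and resolved it for the entropy on a product of two simplices. We give an argument for polyhedral domains and H\"older continuous kernels, which covers every kernel and constraint set used in the experiments of \cite{TU}.

Section~\ref{sec:prelim} recalls facts about Bregman distances. Section~\ref{sec:fixed} develops a convergence criterion and applies it to fixed step-sizes, and Section~\ref{sec:adaptive} applies it to adaptive ones. The counterexamples are in Section~\ref{sec:counter}, and Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $\iota_C$ for the indicator function of a set $C$ and $h^*$ for the conjugate of $h$. A proper, l.s.c., convex function $h$ is \emph{Legendre} if it is essentially smooth and essentially strictly convex, and \emph{supercoercive} if $h(x)/\|x\|\to\infty$ as $\|x\|\to\infty$. When both hold, $\nabla h$ is a homeomorphism from $\intr\dom h$ onto $\Hi$, with inverse $\nabla h^*$ \cite[Theorem~26.5]{R}. The \emph{Bregman distance} is
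\[
D_h(x,y):=h(x)-h(y)-\ip{\nabla h(y)}{x-y},\qquad y\in\intr\dom h,
\]
and we abbreviate $D_h$ to $D$.

\begin{proposition}[Bregman distances and proximal steps]\label{prop:basic}
Let $h$ be Legendre and supercoercive, let $u\in\dom h$, and let $x,y,w\in\intr\dom h$.
\begin{enumerate}[(a)]
\item\label{i:three} $\ip{\nabla h(x)-\nabla h(y)}{y-u}=D(u,x)-D(u,y)-D(y,x)$.
\item\label{i:affine} If $\nabla h(w)=\alpha\nabla h(x)+(1-\alpha)\nabla h(y)$ with $\alpha\in\R$, then
\[D(u,w)=\alpha[D(u,x)-D(w,x)]+(1-\alpha)[D(u,y)-D(w,y)].\]
\item\label{i:prox} Let $f$ be proper, l.s.c.\ and convex with $\dom f\cap\intr\dom h\neq\emptyset$. Then $f+D(\cdot,x)$ has a unique minimiser $x^+$. It lies in $\dom f\cap\intr\dom h$ and satisfies
\[f(x^+)-f(u)\leq\ip{\nabla h(x)-\nabla h(x^+)}{x^+-u}.\]
\item\label{i:young} For $v\in\Hi$, we have $\sup_{z}\{\ip{v}{y-z}-D(z,y)\}=D_{h^*}(\nabla h(y)-v,\nabla h(y))$.
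\item\label{i:compact} The sublevel sets of $D(x,\cdot)$ are compact subsets of $\intr\dom h$.
\end{enumerate}
\end{proposition}
\begin{proof}
For \ref{i:three}--\ref{i:prox}, see \cite[Propositions~2.1 and~2.3]{TU}. Part \ref{i:young} follows from the definition of $h^*$, and is the Bregman--Young inequality of \cite{OLT}. For \ref{i:compact}, write $D(x,y)=h(x)+h^*(\nabla h(y))-\ip{x}{\nabla h(y)}$. The function $h^*-\ip{x}{\cdot}$ has compact sublevel sets because $x\in\intr\dom h$, and $\nabla h^*$ is continuous.
\end{proof}

\section{The Bregman Golden Ratio Algorithm}\label{sec:fixed}

Let $S$ be the solution set of \eqref{eq:VI}. We make the following assumptions.
\begin{enumerate}[label=\textbf{A.\arabic*}]
\item\label{A1} $g$ is proper, l.s.c.\ and convex, and $K:=\dom g\cap\intr\dom h\neq\emptyset$.
\item\label{A2} $h$ is Legendre and supercoercive. Moreover, for $x,x_n\in\dom h$ and $y_n\in\intr\dom h$:
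\begin{enumerate}[(i)]
\item if $y_n\to x$, then $D(x,y_n)\to0$;
\item if $(y_n)$ is bounded and $D(x_n,y_n)\to0$, then $x_n-y_n\to0$;
\item there is $c_x>0$ with $\|y-x\|\leq c_x(1+D(x,y))$ for all $y\in\intr\dom h$.
\end{enumerate}
\item\label{A3} $F\colon\Hi\to\Hi$ is continuous and monotone on the closure $\overline K$.
\item\label{A4} $\Omega:=S\cap\dom h\neq\emptyset$.
\end{enumerate}
Note that $\Omega\subseteq\dom g\cap\dom h\subseteq\overline K$. The kernels of \cite{TU} are the strongly convex Legendre functions with property (i), and they all satisfy \ref{A2}. So does the negative entropy on the whole orthant, which is not strongly convex.

These assumptions suffice for ergodic rates. For convergence of the iterates, we also require \emph{one} of the following.
\begin{enumerate}[label=\textbf{B.\arabic*}]
\item\label{B1} $S\cap\intr\dom h\neq\emptyset$. This is automatic if $\dom h$ is open.
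\item\label{B2} $\dom g\subseteq\dom h$, and $F$ is \emph{paramonotone} on $\overline K$, that is, $\ip{F(x)-F(y)}{x-y}=0$ implies $F(x)=F(y)$. Gradients of convex functions are paramonotone.
\item\label{B3} $\dom g$ is a polyhedron contained in $\dom h$, and on its bounded subsets $g$ is Lipschitz and $h$ is H\"older continuous.
\end{enumerate}

\begin{remark}\label{rem:gap}
Some additional hypothesis is necessary, both here and in \cite[Theorem~3.5]{TU}. On $\R^2$, take $g=0$, $F(x,y)=(-y,x)$ and $h(x,y)=\frac12x^2+y\log y+(1-y)\log(1-y)$. Then $h$ is strongly convex, \ref{A1}--\ref{A4} hold, and $S=\{0\}$. However, $x_{k+1}=\overline x_k+\lambda_ky_k>\overline x_k$. If $x_1=\overline x_0=1$, it follows that $x_k\geq1$ for all $k\geq1$.
\end{remark}

We first study Algorithm~\ref{alg:B} with arbitrary step-sizes. For $k\geq1$, put
\begin{gather*}
\kappa:=\frac{\phi}{\phi-1},\qquad\theta_k:=\frac{\phi\lambda_k}{\lambda_{k-1}},\qquad e_k:=F(z_k)-F(z_{k-1}),\\
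A_k:=D(z_k,\bz_{k-1}),\qquad B_k:=D(z_k,\bz_k),\qquad C_k:=D(z_k,z_{k-1}),\\
\Gamma_k(u):=\ip{F(z_k)}{z_k-u}+g(z_k)-g(u).
\end{gather*}

\begin{lemma}\label{lem:elem}
Under \ref{A1}--\ref{A2}, Algorithm~\ref{alg:B} is well-defined, with $z_k\in K$ and $\bz_k\in\intr\dom h$. For $k\geq1$ and $u\in\dom h$,
\begin{gather}
D(u,z_k)=\kappa[D(u,\bz_k)-B_k]-(\kappa-1)[D(u,\bz_{k-1})-A_k],\label{eq:id}\\
\kappa D(u,\bz_k)\leq D(u,z_k)+(\kappa-1)D(u,\bz_{k-1}),\label{eq:cvx}\\
\phi B_k\leq A_k,\qquad C_{k+1}\leq\kappa A_{k+1}+(\kappa-1)A_k.\label{eq:ABC}
\end{gather}
\end{lemma}
\begin{proof}
Well-definedness follows from surjectivity of $\nabla h$ and Proposition~\ref{prop:basic}\ref{i:prox}. Equation \eqref{eq:avg} says that $\kappa\nabla h(\bz_k)=\nabla h(z_k)+(\kappa-1)\nabla h(\bz_{k-1})$. Thus Proposition~\ref{prop:basic}\ref{i:affine} gives \eqref{eq:id} when $w=z_k$, and \eqref{eq:cvx} when $w=\bz_k$. For \eqref{eq:ABC}, take $u=z_k$ in \eqref{eq:cvx} and $u=z_{k+1}$ in \eqref{eq:id}.
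\end{proof}

We call a number $\ell_k\geq0$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\frac{2\lambda_{k-1}}{\phi}\ip{e_k}{z_k-u}\leq D(u,z_k)+\ell_kC_k\qquad\forall u\in\dom g\cap\dom h.
\end{equation}
Given admissible numbers $\ell_k$, define an energy and a remainder by
\begin{align*}
E_k(u)&:=\kappa D(u,\bz_k)-\theta_kB_k+\tfrac12\theta_k\ell_kC_k,\\
R_k&:=\tfrac12(\theta_{k-1}-\theta_k\ell_k)C_k+(\kappa-\theta_{k-1})A_k-(\kappa-\theta_k)B_k.
\end{align*}
Their sum satisfies
\begin{equation}\label{eq:sum}
E_{k+1}(u)+R_{k+1}=\kappa D(u,\bz_{k+1})+\tfrac12\theta_kC_{k+1}+(\kappa-\theta_k)A_{k+1}-\kappa B_{k+1}.
\end{equation}
The next lemma starts from the same two proximal inequalities as \cite{M,TU}, but keeps the remainder intact.

\begin{lemma}\label{lem:energy}
Suppose \ref{A1}--\ref{A4} hold. For $k\geq2$ and $u\in\dom g\cap\dom h$,
\begin{equation}\label{eq:lower}
\tfrac12D(u,z_k)+\tfrac{\lambda_{k-1}}{\phi}\Gamma_k(u)\leq D(u,\bz_k)-B_k+\tfrac12\ell_kC_k
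\end{equation}
and
\begin{equation}\label{eq:energy}
\begin{aligned}
&E_{k+1}(u)+R_{k+1}+\lambda_k\Gamma_k(u)\\
&\qquad\leq\kappa D(u,\bz_k)-\theta_kB_k-\tfrac12\theta_kC_{k+1}+\lambda_k\ip{e_k}{z_k-z_{k+1}}\leq E_k(u).
\end{aligned}
\end{equation}
Moreover, every $z^*\in\Omega$ satisfies $\Gamma_k(z^*)\geq0$ and
\begin{equation}\label{eq:pos}
E_k(z^*)\geq(\kappa-\theta_k)D(z^*,\bz_k)+\tfrac12\theta_kD(z^*,z_k).
\end{equation}
\end{lemma}
\begin{proof}
Parts \ref{i:prox} and \ref{i:three} of Proposition~\ref{prop:basic}, applied to \eqref{eq:step}, give
\begin{equation}\label{eq:P1}
\lambda_k\big(\ip{F(z_k)}{z_{k+1}-u}+g(z_{k+1})-g(u)\big)\leq D(u,\bz_k)-D(u,z_{k+1})-A_{k+1}.
\end{equation}
Since $\nabla h(\bz_{k-1})-\nabla h(z_k)=\phi(\nabla h(\bz_k)-\nabla h(z_k))$, the preceding step likewise gives
\begin{equation}\label{eq:P2}
\tfrac{\lambda_{k-1}}{\phi}\big(\Gamma_k(u)-\ip{e_k}{z_k-u}\big)\leq D(u,\bz_k)-D(u,z_k)-B_k.
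\end{equation}
Together with \eqref{eq:adm}, this proves \eqref{eq:lower}. Now take \eqref{eq:P2} at the point $z_{k+1}$, multiply it by $\theta_k$, and add \eqref{eq:P1}. The result is
\[
\lambda_k\Gamma_k(u)-\lambda_k\ip{e_k}{z_k-z_{k+1}}\leq D(u,\bz_k)-D(u,z_{k+1})-A_{k+1}+\theta_k(A_{k+1}-C_{k+1}-B_k).
\]
Eliminating $D(u,z_{k+1})$ by \eqref{eq:id} and using \eqref{eq:sum} yields the first inequality in \eqref{eq:energy}. The second is \eqref{eq:adm} at $z_{k+1}$, multiplied by $\theta_k/2$. Finally, $\Gamma_k(z^*)\geq0$ by monotonicity and \eqref{eq:VI}, so \eqref{eq:lower} implies \eqref{eq:pos}.
\end{proof}

Both of our convergence theorems rest on the following criterion.

\begin{proposition}\label{prop:crit}
Suppose \ref{A1}--\ref{A4} hold, and that
\[
0<\inf_k\lambda_k\leq\sup_k\lambda_k<\infty,\qquad R_k\geq0\text{ for large }k,\qquad A_k\to0,\qquad\sum_k\ell_kC_k<\infty.
\]
\begin{enumerate}[(a)]
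\item The sequences $(z_k)$ and $(\bz_k)$ are bounded. There is $M>0$ such that, for all $n\geq2$, the average $Z_n:=\sum_{k=2}^n\lambda_kz_k/\sum_{k=2}^n\lambda_k$ satisfies
\begin{equation}\label{eq:rate}
\ip{F(u)}{Z_n-u}+g(Z_n)-g(u)\leq\frac{M(1+D(u,\bz_2))}{n}\qquad\forall u\in\dom g\cap\dom h.
\end{equation}
\item If one of \ref{B1}--\ref{B3} holds, then $(z_k)$ and $(\bz_k)$ converge to the same point of $\Omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:ABC}, $B_k\to0$. As $(\theta_k)$ is bounded,
\begin{equation}\label{eq:o1}
E_k(u)=\kappa D(u,\bz_k)+o(1),\quad\text{with the $o(1)$ term independent of $u$.}
\end{equation}
Let $z^*\in\Omega$. By \eqref{eq:energy} and \eqref{eq:o1}, $D(z^*,\bz_k)$ converges and $\Gamma_k(z^*)\to0$. Then \ref{A2} shows that $(\bz_k)$ is bounded, $z_k-\bz_k\to0$ and $z_{k+1}-\bz_k\to0$. Summing \eqref{eq:energy} bounds $\sum_{k=2}^n\lambda_k\Gamma_k(u)$ by $\kappa D(u,\bz_2)$ plus a constant independent of $u$ and $n$. Monotonicity of $F$ and convexity of $g$ now give \eqref{eq:rate}.

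For (b), fix a subsequence of $(z_k)$ converging to some $z^\circ$. It suffices to show that $z^\circ\in\Omega$. Indeed, $D(z^\circ,\bz_k)$ then converges, its limit is $0$ by \ref{A2}(i), and so $\bz_k\to z^\circ$ by \ref{A2}(ii).

\emph{Case \ref{B1}.} Proposition~\ref{prop:basic}\ref{i:compact} gives $z^\circ\in\intr\dom h$. For $u\in\dom g\cap\dom h$, the function $D(u,\cdot)$ is therefore continuous at $z^\circ$, so $E_k(u)-E_{k+1}(u)\to0$ along the subsequence. By \eqref{eq:energy} and lower semicontinuity, $z^\circ$ minimises the convex function $\ip{F(z^\circ)}{\cdot}+g$ over $\dom h$. As $\dom h$ is a neighbourhood of $z^\circ$, the minimum is global.

\emph{Case \ref{B2}.} We use the standard argument for paramonotone operators; compare \cite{CIZ}. From $\Gamma_k(z^*)\to0$ we get $\ip{F(z^\circ)}{z^\circ-z^*}+g(z^\circ)-g(z^*)\leq0$. In particular, $z^\circ\in\dom g\subseteq\dom h$. Comparison with \eqref{eq:VI} gives $\ip{F(z^\circ)-F(z^*)}{z^\circ-z^*}\leq0$, so $F(z^\circ)=F(z^*)$. Hence $z^\circ$, like $z^*$, minimises $\ip{F(z^\circ)}{\cdot}+g$.

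\emph{Case \ref{B3}.} As in \cite{O}, the aim is to bound the possible increase of $E_k(z^\circ)$ near $z^\circ$ by a summable quantity. The explicit formulas for the entropy used there are replaced by Steps~1 and~2 below.

Let $Q$ be the intersection of $\dom g$ with a cube whose interior contains the closure of $\{z_k\}$. Write $Q=\conv\{v_1,\dots,v_N\}$, let $\delta$ be its diameter, and set
\[
G(z):=\ip{F(z^\circ)}{z-z^\circ}+g(z)-g(z^\circ).
\]
Let $L_G$ be a Lipschitz constant of $G$ on $Q$, and let $a\in(0,1)$ be a H\"older exponent of $h$ on $Q$. Suppose that $z^\circ\notin S$. By convexity, $G$ then takes a negative value on $Q$. For each $J\subseteq\{1,\dots,N\}$ such that $G$ takes a negative value on $Q_J:=\conv\{v_j:j\in J\}$, choose $u_J\in Q_J$ with $G(u_J)<0$. Let $U$ be the finite nonempty set of these points, and put
\[
T_k:=\min_{u\in U}D(u,\bz_k)-B_k.
\]

\emph{Step 1: there is a constant $c_0$ such that, with $b:=1/(1-a)>1$,}
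\begin{equation}\label{eq:G}
-G(z_k)\leq c_0\big(T_k^{-b}+\ell_kC_k\big)\qquad\text{whenever }k\geq2\text{ and }T_k\geq1.
\end{equation}
We may assume $G(z_k)<0$. Put $\mu:=-G(z_k)/(2NL_G\delta)$, so that $0<\mu\leq1/(2N)$. Write $z_k=\sum_jt_jv_j$ as a convex combination, and let $J:=\{j:t_j\geq\mu\}\neq\emptyset$. Moving the weights outside $J$ to a vertex in $J$ produces $z'\in Q_J$ with $\|z'-z_k\|\leq N\mu\delta$. Then $G(z')\leq G(z_k)/2<0$, so $u:=u_J$ is defined. Since $t_j\geq\mu$ on $J$, we have $z_k=\mu u+(1-\mu)y$ for some $y\in Q$, and $\|y-z_k\|\leq\mu\delta$. Consequently,
\[
\mu[D(u,\bz_k)-B_k]+(1-\mu)[D(y,\bz_k)-B_k]=\mu(h(u)-h(y))+h(y)-h(z_k)=O(\mu^a).
\]
Also $|\Gamma_k(y)|=O(\mu)$, so \eqref{eq:lower} gives $D(y,\bz_k)-B_k\geq-O(\mu)-\frac12\ell_kC_k$. The implied constants do not depend on $k$. Hence $\mu T_k\leq c_1\mu^a+\frac12\ell_kC_k$ for a constant $c_1$. It follows that either $\mu\leq(2c_1/T_k)^b$ or $\mu\leq\mu T_k\leq\ell_kC_k$, which proves \eqref{eq:G}.

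\emph{Step 2: $T_k$ is large if the iterates remain near $z^\circ$ for a long time.} For $u\in U$, the function $z\mapsto\ip{F(z)}{z-u}+g(z)-g(u)$ is continuous on $Q$ and equals $-G(u)>0$ at $z^\circ$. So there are $r,\eta>0$ such that $\lambda_k\Gamma_k(u)\geq\kappa\eta$ for all $u\in U$ whenever $\|z_k-z^\circ\|\leq2r$. Suppose $k$ is large and $z_k,\dots,z_n$ all lie within $2r$ of $z^\circ$. Summing \eqref{eq:energy} gives $E_k(u)\geq E_{n+1}(u)+\kappa\eta(n+1-k)$. By \eqref{eq:o1} and $B_k\to0$, we obtain
\begin{equation}\label{eq:T}
T_k\geq\eta(n-k).
\end{equation}
In particular, the iterates cannot stay within $2r$ of $z^\circ$ forever.

\emph{Step 3: a contradiction.} Let $m$ run through the indices of the subsequence, and let $n=n(m)>m$ be the first later index with $\|z_n-z^\circ\|>r$. Fix an integer $P\geq1/\eta$. Since $z_{k+1}-z_k\to0$, the points $z_m,\dots,z_{n+P}$ lie within $2r$ of $z^\circ$ once $m$ is large. Then \eqref{eq:T} gives $T_k\geq\eta(n+P-k)\geq1$ for $m\leq k<n$. By monotonicity, $\Gamma_k(z^\circ)\geq G(z_k)$. Thus \eqref{eq:energy} and \eqref{eq:G} yield
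\[
E_n(z^\circ)\leq E_m(z^\circ)+c_0\big(\sup_k\lambda_k\big)\Big(\sum_{j>P}(\eta j)^{-b}+\sum_{k\geq m}\ell_kC_k\Big).
\]
Here $E_m(z^\circ)\to0$ by \ref{A2}(i). Letting $m\to\infty$ and then $P\to\infty$ shows that $D(z^\circ,\bz_{n(m)})\to0$. Hence $z_{n(m)}\to z^\circ$, contrary to the definition of $n(m)$.
\end{proof}

Following Cohen, Sidford and Tian \cite{CST}, we say that $F$ is \emph{$L$-Lipschitz relative to $h$} if
\[
\ip{F(y)-F(x)}{y-u}\leq L\big(D(y,x)+D(u,y)\big)\qquad\forall x,y\in K,\ u\in\dom g\cap\dom h.
\]
An $L$-Lipschitz operator is $(L/\sigma)$-Lipschitz relative to any $\sigma$-strongly convex kernel.

\begin{theorem}\label{thm:fixed}
Suppose \ref{A1}--\ref{A4} hold and $F$ is $L$-Lipschitz relative to $h$. Let $\phi\in(1,2]$ and $\lambda_k=\lambda\in(0,\frac{\phi}{2L}]$, with $\lambda<\frac1L$ if $\phi=2$. Then Algorithm~\ref{alg:B} satisfies \eqref{eq:rate}. If one of \ref{B1}--\ref{B3} holds, then $(z_k)$ and $(\bz_k)$ converge to the same point of $\Omega$.
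\end{theorem}
\begin{proof}
The constant $\ell_k=2\lambda L/\phi\leq1$ is admissible, and $\theta_k=\phi\leq\kappa$. By \eqref{eq:ABC},
\[
R_k=\big(\tfrac\phi2-\lambda L\big)C_k+(\kappa-\phi)(A_k-B_k)\geq\big(\tfrac\phi2-\lambda L\big)C_k+(2-\phi)A_k\geq0.
\]
Fix $z^*\in\Omega$. By \eqref{eq:energy} and \eqref{eq:pos}, $E_k(z^*)$ converges, $\sum_kR_k<\infty$, and $D(z^*,z_k)$ is bounded. If $\phi<2$, then $\sum_kA_k<\infty$, so $\sum_kC_k<\infty$ by \eqref{eq:ABC}, and Proposition~\ref{prop:crit} applies.

Let $\phi=\kappa=2$. Then $\sum_kC_k<\infty$, and it remains to prove $A_k\to0$. By \ref{A2}, $(z_k)$ is bounded and $z_k-z_{k-1}\to0$, so $e_k\to0$. Put $d_k:=D(z^*,\bz_k)$. From \eqref{eq:P1}, \eqref{eq:cvx} and $\Gamma_{k+1}(z^*)\geq0$,
\[
A_{k+1}\leq2(d_k-d_{k+1})+\lambda\ip{e_{k+1}}{z_{k+1}-z^*}.
\]
Since $E_k(z^*)$ converges, so does $d_k-B_k$. Therefore $2B_{k+1}\leq A_{k+1}\leq2(B_k-B_{k+1})+o(1)$. This gives $B_{k+1}\leq\frac12B_k+o(1)$, so $B_k\to0$, and then $A_k\to0$.
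\end{proof}

\begin{remark}
Theorem~\ref{thm:sharp} shows that the range of $\phi$ cannot be enlarged. For $\varphi<\phi\leq2$, the bound $\phi/2$ on $\lambda L$ also exceeds the Euclidean bound $\frac{\phi(2\phi+2-\phi^2)}{2(\phi+1)}$ of \cite{STV}. The Euclidean case with $\phi=2$, $\lambda L<1$ and $g$ an indicator function is due to \cite{ABM}.
\end{remark}

\section{The Safeguarded Adaptive Bregman Golden Ratio Algorithm}\label{sec:adaptive}

An adaptive rule can make the first term of $R_k$ non-negative by enforcing $\theta_k\ell_k\leq\theta_{k-1}$. The rest of $R_k$ may still be negative after a sharp fall in the step-size. Algorithm~\ref{alg:S} tests for this, and counts the failed tests in $n_k$. No iterate is ever rejected or recomputed.

We measure the local behaviour of $F$ by
\begin{equation}\label{eq:ellB}
\ell_k:=\frac{D_{h^*}\big(\nabla h(z_k)-\frac{2\lambda_{k-1}}{\phi}e_k,\nabla h(z_k)\big)}{D(z_k,z_{k-1})},
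\end{equation}
which is admissible by Proposition~\ref{prop:basic}\ref{i:young}. The idea of building a local estimate from $D_{h^*}$ comes from \cite{OLT}. If $h$ is $\sigma$-strongly convex and $F$ is Lipschitz on bounded subsets of $K$, we also allow the upper bound for \eqref{eq:ellB} given by
\begin{equation}\label{eq:ellE}
\ell_k:=\frac{4\lambda_{k-1}^2\|e_k\|^2}{\sigma^2\phi^2\|z_k-z_{k-1}\|^2}.
\end{equation}
In both cases, $\ell_k:=0$ if $e_k=0$.

\begin{algorithm}[!htb]
\caption{Safeguarded B-aGRAAL.}\label{alg:S}
\SetKwInput{Init}{Initialisation}
\KwIn{$z_0,z_1\in K$, $\bz_0\in\intr\dom h$, $0<\lambda_0\leq\lambda_{\max}$, $\Lambda>0$, $\phi\in(1,2)$, $\rho\in[1,2/\phi)$, $\varepsilon\in(0,2-\phi\rho)$.}
\Init{Set $\theta_0=1$ and $n_1=0$.}
\For{$k=1,2,\dots$}{
With $M_k:=1+\max_{j\leq k}\|F(z_j)\|$, set
\begin{equation}\label{eq:lambda}
\mu_k=\min\left\{\lambda_{\max},\frac{\Lambda}{n_k^2M_k}\right\},\qquad
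\lambda_k=\min\left\{\rho\lambda_{k-1},\frac{\theta_{k-1}\lambda_{k-1}}{\phi\ell_k},\mu_k\right\}.
\end{equation}
Set $\theta_k=\phi\lambda_k/\lambda_{k-1}$, and compute $\bz_k$ and $z_{k+1}$ by \eqref{eq:avg} and \eqref{eq:step}.\\
Test whether
\begin{equation}\label{eq:test}
(\kappa-\theta_k)D(z_k,\bz_k)\leq(\kappa-\theta_{k-1}-\varepsilon)D(z_k,\bz_{k-1}).
\end{equation}
Set $n_{k+1}=n_k$ if \eqref{eq:test} holds, and $n_{k+1}=n_k+1$ otherwise.}
\end{algorithm}

Until a test fails, $\mu_k=\lambda_{\max}$. With the choice \eqref{eq:ellE} and $h$ scaled so that $\sigma=1$, the method up to that point is exactly B-aGRAAL. In general, $\theta_k\leq\phi\rho<2<\kappa$. Using $\phi B_k\leq A_k$ and $\kappa\phi=\kappa+\phi$, we obtain
\begin{equation}\label{eq:implications}
\theta_k\geq\phi(\phi\rho+\varepsilon-1)\quad\Longrightarrow\quad\eqref{eq:test}\quad\Longrightarrow\quad R_k\geq\varepsilon A_k.
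\end{equation}
The threshold on the left is strictly smaller than $\phi$.

Local Lipschitz continuity is needed only in the following relative form.
\begin{enumerate}[label=\textbf{A.\arabic*},start=5]
\item\label{A5} For every bounded $W\subseteq K$ and every $t>0$,
\[
\sup_{x,y\in W,\ x\neq y}\frac{D_{h^*}\big(\nabla h(y)-t(F(y)-F(x)),\nabla h(y)\big)}{D(y,x)}<\infty.
\]
\end{enumerate}

\begin{remark}
Let $F$ be Lipschitz on bounded subsets of $K$. If $h$ is $\sigma$-strongly convex, the supremum in Proposition~\ref{prop:basic}\ref{i:young} is at most $\|v\|^2/(2\sigma)$, so \ref{A5} holds. It also suffices that $h$ be bounded and strongly convex on each bounded convex subset of $\dom h$. In that case, for $y\in W$ and $z\in\dom h$ with $\|z-y\|\geq1$, the subgradient inequality at $y+(z-y)/\|z-y\|$ gives $\ip{\nabla h(y)}{z-y}\leq c_W\|z-y\|$. For bounded $v$, supercoercivity then confines the supremum to a fixed bounded set, where the previous estimate applies. This covers the entropy on the orthant, and supercoercive $C^2$ kernels on $\Hi$ with positive definite Hessian.
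\end{remark}

\begin{lemma}\label{lem:steps}
Suppose \ref{A1}--\ref{A5} hold and the sequence $(z_k)$ of Algorithm~\ref{alg:S} is bounded. Then $(\ell_k)$ and $(n_k)$ are bounded, and $\inf_k\lambda_k>0$.
\end{lemma}
\begin{proof}
The numerator in \ref{A5} is convex in $t$ and vanishes at $t=0$. Applying \ref{A5} with $t=2\lambda_{\max}/\phi$ therefore gives $\ell>0$ such that $\ell_k\leq\ell\lambda_{k-1}$ for all $k$. For \eqref{eq:ellE}, such a bound is immediate. Hence, for $k\geq2$, the middle candidate for $\lambda_k$ in \eqref{eq:lambda} is at least $\lambda_{k-1}/(\ell\lambda_{k-2})$. As $\lambda_{k-1}\leq\mu_{k-1}$,
\begin{equation}\label{eq:ratio}
\frac{\lambda_k}{\lambda_{k-1}}\geq\min\left\{1,\frac{1}{\ell\lambda_{k-2}},\frac{\mu_k}{\mu_{k-1}}\right\}.
\end{equation}
The sequence $(M_k)$ is non-decreasing and bounded, so it converges. If $n_k\to\infty$, then $\lambda_k\leq\mu_k\to0$ and $\mu_k/\mu_{k-1}\to1$. Thus \eqref{eq:ratio} gives $\liminf_k\theta_k\geq\phi$. By \eqref{eq:implications}, the test eventually always succeeds, a contradiction.

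So $(n_k)$ is bounded and $\mu:=\inf_k\mu_k>0$. By \eqref{eq:ratio}, all ratios $\lambda_k/\lambda_{k-1}$ are at least some $r>0$. It follows that $\lambda_k\geq\min\{\lambda_{k-1},r/\ell,\mu\}$ for $k\geq2$, and induction completes the proof.
\end{proof}

The main difficulty is to prove boundedness, since the energy can increase at a failed test. This is the purpose of the factor $n_k^2M_k$ in \eqref{eq:lambda}.

\begin{lemma}\label{lem:bounded}
Under \ref{A1}--\ref{A4}, the sequence $(z_k)$ of Algorithm~\ref{alg:S} is bounded. If $(n_k)$ is bounded, then also $\sum_kA_k<\infty$.
\end{lemma}
\begin{proof}
Fix $z^*\in\Omega$ and put $d_k:=D(z^*,\bz_k)$. If $(n_k)$ is bounded, then \eqref{eq:energy}, \eqref{eq:pos} and \eqref{eq:implications} give
\[
(\kappa-2)d_{k+1}\leq E_{k+1}(z^*)\leq E_k(z^*)-\varepsilon A_{k+1}
\]
for large $k$. So $(d_k)$ is bounded and $\sum_kA_k<\infty$. Then $(z_k)$ is bounded by \ref{A2}.

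Suppose instead that the test fails at infinitely many indices $m_1<m_2<\cdots$, and put $Y_i:=1+\max_{k\leq m_i}d_k$. Below, $i$ is large, and the constants $c_1,c_2,\dots$ are independent of $i$ and $k$. By \eqref{eq:P1} and \eqref{eq:VI},
\begin{equation}\label{eq:crude}
D(z^*,z_{k+1})+A_{k+1}\leq d_k+\omega_k,\qquad\omega_k:=\lambda_k\|F(z_k)-F(z^*)\|\,\|z_{k+1}-z^*\|.
\end{equation}
Combining this with \eqref{eq:cvx} gives
\begin{equation}\label{eq:first}
\kappa d_{k+1}+A_{k+1}\leq\kappa d_k+\omega_k.
\end{equation}
For $k\geq m_i-1$ we have $n_k\geq i-2$, so $\lambda_kM_k\leq\Lambda/(i-2)^2$. By \ref{A2}(iii), it follows that $\omega_k\leq c_1i^{-2}(1+D(z^*,z_{k+1}))$. Once $c_1i^{-2}\leq\frac12$, inequality \eqref{eq:crude} yields $1+D(z^*,z_{k+1})\leq2(1+d_k)$, and hence
\begin{equation}\label{eq:zbound}
\|z_{k+1}-z^*\|\leq c_2(1+d_k)\qquad\forall k\geq m_i-1.
\end{equation}

Now let $m:=m_i\leq k<m_{i+1}$. Since $\|e_m\|\leq2M_m$, it follows from \eqref{eq:zbound} that both $\omega_k$ and $\lambda_m\ip{e_m}{z_m-z_{m+1}}$ are at most $c_3i^{-2}Y_{i+1}$. Use the first inequality of \eqref{eq:energy} at the index $m$, and the whole of \eqref{eq:energy} at $m+1,\dots,k$. As $R_j\geq0$ for $m<j\leq k$, this gives
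\[
E_{k+1}(z^*)+R_{k+1}\leq\kappa d_m+c_3i^{-2}Y_{i+1}.
\]
By \eqref{eq:sum}, $\kappa B_{k+1}\leq(\kappa-1)A_{k+1}$ and $\theta_k<2$, the left-hand side is at least $\kappa d_{k+1}-A_{k+1}$. Adding \eqref{eq:first} cancels $A_{k+1}$, and leaves
\[
1+d_{k+1}\leq\tfrac12(1+d_m)+\tfrac12(1+d_k)+c_3i^{-2}Y_{i+1}\leq\tfrac12Y_i+\big(\tfrac12+c_3i^{-2}\big)Y_{i+1}.
\]
The right-hand side is also at least $Y_i$. Maximising over $k$ therefore gives $(1-2c_3i^{-2})Y_{i+1}\leq Y_i$. Since $\sum_ii^{-2}<\infty$, the sequence $(Y_i)$ is bounded. By \eqref{eq:zbound}, so is $(z_k)$.
\end{proof}

We can now prove the main convergence theorem.

\begin{theorem}\label{thm:adaptive}
Suppose \ref{A1}--\ref{A5} hold. For any inputs to Algorithm~\ref{alg:S}, the test \eqref{eq:test} fails only finitely often, the step-sizes are bounded away from zero, and \eqref{eq:rate} holds. If one of \ref{B1}--\ref{B3} holds, then $(z_k)$ and $(\bz_k)$ converge to the same point of $\Omega$.
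\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:bounded} and~\ref{lem:steps}, $(n_k)$ and $(\ell_k)$ are bounded, $\inf_k\lambda_k>0$, and $\sum_kA_k<\infty$. Then $R_k\geq0$ for large $k$ by \eqref{eq:implications}, and $\sum_k\ell_kC_k<\infty$ by \eqref{eq:ABC}. Apply Proposition~\ref{prop:crit}.
\end{proof}

The safeguard can be omitted if $h$ has a positive symmetry coefficient in the sense of \cite{BBT}, as is the case for $h(z)=\sum_i(z_i^4+z_i^2)$.

\begin{corollary}\label{cor:sym}
Suppose \ref{A1}--\ref{A5} hold, and $D(y,x)\geq sD(x,y)$ on $\intr\dom h$ for some $s\in(0,1]$. Let $\phi>1$ and
\[
1\leq\rho<\frac{1+s}{\phi+s(\phi-1)},
\]
which allows $\rho>1$ when $\phi$ is close to $1$. Then, for every $\lambda_{\max}>0$, the conclusions of Theorem~\ref{thm:adaptive} about the step-sizes and iterates hold for the unmodified method with $\mu_k\equiv\lambda_{\max}$.
\end{corollary}
\begin{proof}
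Put $\beta:=\phi+s(\phi-1)$. Taking $u=\bz_k$ in \eqref{eq:id} gives $sB_k\leq D(\bz_k,z_k)\leq(\kappa-1)A_k-\kappa B_k$, that is, $\beta B_k\leq A_k$. So \eqref{eq:test} holds for every $k$ if $\phi\rho+\varepsilon\leq\kappa(1-1/\beta)=\phi(1+s)/\beta$. This bound lies in $(\phi\rho,2)$, so a suitable $\varepsilon$ exists.
\end{proof}

\begin{remark}
There are two further situations in which the test never fails. If $h$ is quadratic, then $A_k=\phi^2B_k$, so it suffices that $\rho<\frac1\phi+\frac1{\phi^2}$ and $\varepsilon$ is small. Up to its endpoint, this is the parameter range of \cite{M}. If $F$ is $L$-Lipschitz on $K$, we use \eqref{eq:ellE}, and $\lambda_{\max}\leq\frac{\sigma\sqrt\phi}{2L}$, then $\ell_k\leq1/\phi$. Induction with \eqref{eq:implications} gives $\theta_k\geq\phi$ and $n_k=0$ for all $k\geq1$. This recovers the regime of small $\lambda_{\max}$ considered in \cite{TU}, now without a bounded domain.
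\end{remark}

\section{Counterexamples}\label{sec:counter}

\subsection{Adaptive Step-Sizes on the Simplex}

Let $\Delta$ be the unit simplex in $\R^4$, let $g=\iota_\Delta$, and let $h$ be the negative entropy.

\begin{theorem}\label{thm:cycle}
Let $\phi,\rho>1$, $q\geq1$ and $c,\lambda_{\max}>0$. There is a convex $f\in C^\infty(\R^4)$ with Lipschitz gradient, minimised at the barycentre of $\Delta$, with the following property. For suitable $z_0\in K$, $z_1=\bz_0\in K$ and $\lambda_0\in(0,\lambda_{\max}]$, Algorithm~\ref{alg:B} with $F=\nabla f$ and the rule \eqref{eq:rule} generates a periodic, non-constant sequence $(z_k)_{k\geq2}$.
\end{theorem}

In the orbit we construct, the step-size grows while the iterates stay near an edge of $\Delta$. A single iterate then jumps towards a vertex, the step-size collapses, and the motion reverses.

\begin{proof}
Multiplying $f$ by a positive constant, and dividing $\lambda_{\max}$ and all step-sizes by it, does not change the iterates. So we may assume $\lambda_{\max}=1$. Put
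\[
\tau:=1-\frac1\phi,\qquad\delta:=\frac{\min\{\tau,1-\tau\}}2,\qquad c_0:=(c\rho^{q-1})^{1/q},\qquad\gamma:=\min\left\{\frac1{2\rho},\frac1{4c_0}\right\}.
\]
For a large integer $N$, let $\epsilon:=\rho^{1-N}$ and $\lambda_k:=\rho^k\epsilon$ for $0\leq k<N$, extended with period $N$. Then $\Sigma:=\sum_{k=0}^{N-1}\lambda_k$ lies in $[1,\frac\rho{\rho-1}]$. Set $\eta:=\tau\gamma\epsilon/(4\Sigma)$ and
\[
a:=(1,-1,0,0),\qquad b:=(0,0,1,-1),\qquad\xi:=b+\eta a,\qquad\zeta:=b-a.
\]

\emph{Step 1: the orbit in logarithmic coordinates.} Let $v_0:=\xi+\gamma\zeta$, let $v_k:=\xi$ for $1\leq k<N$, and extend by $v_{k+N}=-v_k$. Define
\begin{equation}\label{eq:w}
\bw_0:=-\frac\tau2\sum_{k=0}^{N-1}\lambda_kv_k,\qquad w_{k+1}:=\bw_k+\lambda_kv_k,\qquad\bw_{k+1}:=\bw_k+\tau\lambda_kv_k.
\end{equation}
Then $\bw_{k+N}=-\bw_k$ and $w_{k+N}=-w_k$. Write $w_k=x_ka+y_kb$ and $\bw_k=\overline x_ka+\overline y_kb$. We call $\bw_1,w_1,\dots,w_{N-1}$ the \emph{base points}.

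Each base point, and also $w_N$, has the form $\bw_0+\alpha\gamma\epsilon\zeta+\beta\xi$ with $\alpha\in\{\tau,1\}$ and $0<\beta\leq\Sigma$. Since $0<\overline x_0=\frac\tau2(\gamma\epsilon-\Sigma\eta)<\frac12\tau\gamma\epsilon$, its coordinate $x$ satisfies
\begin{equation}\label{eq:x}
-\gamma\epsilon\leq x\leq-\tfrac14\tau\gamma\epsilon.
\end{equation}
Once $2\epsilon\leq1/\rho$, each base point has $\overline y_0\leq y\leq y_{N-1}$. Moreover,
\[
y_N-y_{N-1}=1-\frac{1-\tau}\rho\geq2\delta,\qquad y_N+\overline y_0=y_N-\overline y_N=1-\tau\geq2\delta.
\]
With $H:=y_N-\delta$, we therefore have
\begin{equation}\label{eq:y}
|y|\leq H-\delta\text{ at the base points},\qquad y_N=H+\delta.
\end{equation}

\emph{Step 2: the objective.} Let $s:=t\epsilon^{-1/q}$, where $t\in I:=[c_0/5,c_0]$ is chosen in Step~3. For $w=xa+yb$, let $Z(w)$ be the point of $\Delta$ proportional to
\[
\big(e^{sx},\ e^{-sx},\ e^{s(y-H)},\ e^{s(-y-H)}\big).
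\]
By \eqref{eq:x}, $|sx|\leq c_0\gamma\leq\frac14$ at the base points and at $w_N$. By \eqref{eq:y}, the last two entries of $Z(w)$ are at most $e^{-s\delta}$ at each base point, while $Z(w_N)\to(0,0,1,0)$ as $N\to\infty$, uniformly in $t\in I$. At a base point, $\ip{\xi}{Z(w)}$ has the sign of
\[
\eta\sinh(sx)+e^{-sH}\sinh(sy)\leq-\tfrac14\eta s\tau\gamma\epsilon+e^{-s\delta}.
\]
This is negative for large $N$, because $\eta s\epsilon$ is of order $\epsilon^{2-1/q}$ and $s\geq c_0\epsilon^{-1/q}/5$. We can thus fix $N\geq3$ so that, for all $t\in I$ and all base points $w$,
\begin{gather*}
\ip{\xi}{Z(w)}<0<\ip{\xi}{Z(w_N)},\qquad|\ip{\zeta}{Z(w)}|\leq\tfrac13,\qquad\ip{\zeta}{Z(w_N)}\geq\tfrac23,\\
1\leq\|Z(w_N)-Z(\pm w)\|\leq2.
\end{gather*}
Choose smooth, even, convex functions $\psi,\chi\colon\R\to\R$ as follows. Let $\psi'$ agree with the sign function outside an interval around $0$ that contains none of the finitely many values of $\ip{\xi}{\cdot}$ above. Let $\chi'=0$ on $[-\frac13,\frac13]$ and $\chi'=1$ on $[\frac23,\infty)$. Define
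\[
f(z):=s\psi(\ip{\xi}{z})+s\gamma\chi(\ip{\zeta}{z}).
\]
Then $\nabla f$ is Lipschitz and vanishes at the barycentre. Replacing $w$ by $-w$ changes the signs of $\ip{a}{Z(w)}$ and $\ip{b}{Z(w)}$. Hence
\begin{equation}\label{eq:grad}
\nabla f(Z(w_k))=-sv_k\quad\forall k\geq1,\qquad\nabla f(Z(\bw_1))=-sv_1.
\end{equation}

For the entropy, \eqref{eq:avg} and \eqref{eq:step} read $\bz_k=z_k^\tau\,\bz_{k-1}^{1-\tau}$ and $z_{k+1}\propto\bz_ke^{-\lambda_kF(z_k)}$, componentwise. Start from $z_0:=Z(w_1)$ and $z_1=\bz_0:=Z(\bw_1)$, and use the step-sizes $\lambda_k$ defined above. By \eqref{eq:w}, \eqref{eq:grad} and induction, $\bz_k\propto Z(\bw_k)$ and $z_{k+1}=Z(w_{k+1})$ for all $k\geq1$. So $(z_k)_{k\geq2}$ has period $2N$ and is not constant.

\emph{Step 3: the step-sizes obey \eqref{eq:rule}.} If $k=1$ or $k\not\equiv0,1\pmod N$, then $F(z_k)=F(z_{k-1})$, and \eqref{eq:rule} returns $\rho\lambda_{k-1}=\lambda_k$. The point $Z(-w)$ is obtained from $Z(w)$ by a fixed permutation of coordinates, so it remains to check $k=N$ and $k=N+1$.

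At $k=N$, we have $\lambda_{N-2}=1/\rho$ and $\|F(z_N)-F(z_{N-1})\|=s\nu$, where $\nu:=\|2\xi+\gamma\zeta\|\in[2,5]$. The middle term of \eqref{eq:rule} equals
\[
\epsilon\left(\frac{c_0\|z_N-z_{N-1}\|}{t\nu}\right)^q.
\]
The continuous map $t\mapsto c_0\|Z(w_N)-Z(w_{N-1})\|/\nu$ sends $I$ into itself. Choose $t$ to be a fixed point. Then \eqref{eq:rule} returns $\epsilon=\lambda_N$.

At $k=N+1$, we have $\lambda_{N-1}=1$ and $\|F(z_{N+1})-F(z_N)\|=2s\gamma$. The middle term is at least $\epsilon c(2c_0\gamma)^{-q}\geq\rho\epsilon$, so \eqref{eq:rule} returns $\rho\epsilon=\lambda_{N+1}$.
\end{proof}

\begin{remark}
All the points $z_k$ and $\bz_k$ lie in $(0,1]^4$. Replacing $x\log x$ by $(x^2-1)/2$ for $x>1$ therefore gives a globally $1$-strongly convex kernel with the same iterates. For the parameters allowed in \cite[Theorem~4.4]{TU} with $\rho>1$, every hypothesis of that theorem then holds, except that $\lambda_{\max}$ is not small. Each of \ref{B1}--\ref{B3} also holds, so Algorithm~\ref{alg:S} converges on this example.
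\end{remark}

\subsection{Fixed Step-Sizes with \texorpdfstring{$\phi>2$}{phi > 2}}

A planar rotation rules out $\phi\geq3$ in the Euclidean case \cite{STV}. With a smoothed polygonal kernel, the same operator rules out every $\phi>2$.

\begin{theorem}\label{thm:sharp}
Identify $\R^2$ with $\mathbb C$. Let $g=0$ and $F(z)=-\mathrm iz$, so that $F$ is monotone and $1$-Lipschitz and $S=\{0\}$. For every $\phi>2$ and $\lambda>0$, there is a $1$-strongly convex $h\in C^\infty(\R^2)$ with Lipschitz gradient for which Algorithm~\ref{alg:B} with $\lambda_k=\lambda$ has a periodic orbit on the unit circle.
\end{theorem}
\begin{proof}
For a large integer $N$, let $t:=2\pi/N$, $\omega:=e^{\mathrm it}$ and
\[
p:=\frac{\mathrm i\lambda(\phi-\omega^{-1})}{\phi(\omega-1)}=\frac{\lambda(\phi e^{-\mathrm it/2}-e^{-3\mathrm it/2})}{2\phi\sin(t/2)}.
\]
As $N\to\infty$, we have $t\operatorname{Re}p\to\lambda(\phi-1)/\phi$ and $\operatorname{Im}p\to\lambda(3-\phi)/(2\phi)$. Hence
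\[
\frac{\arg(p-1)}{t}\to\frac{3-\phi}{2(\phi-1)}\in\Big(-\frac12,\frac12\Big),
\]
where the inclusion uses $\phi>2$. Fix $N$ with $|\arg(p-1)|<t/2$, and let $\psi(z):=\max_{0\leq j<N}\ip{(p-1)\omega^j}{z}$. At $z=\omega^k$, the maximum is attained only at $j\equiv k\pmod N$. So $\psi$ is linear near $\omega^k$, with gradient $(p-1)\omega^k$. This gradient is unchanged by convolution with a mollifier $\varrho$ of sufficiently small support. Thus $h:=\frac12\|\cdot\|^2+\psi*\varrho$ has the stated regularity and satisfies $\nabla h(\omega^k)=p\omega^k$.

Define $z_k:=\omega^k$ and $\nabla h(\bz_k):=(p\omega-\mathrm i\lambda)\omega^k$. Then $\nabla h(z_{k+1})=\nabla h(\bz_k)-\lambda F(z_k)$, which is \eqref{eq:step}. Equation \eqref{eq:avg} reduces to $(\phi-\omega^{-1})(p\omega-\mathrm i\lambda)=(\phi-1)p$, which holds by the definition of $p$.
\end{proof}

\section{Conclusion}\label{sec:conc}

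Golden ratio algorithms behave differently for Bregman distances than for the Euclidean distance in two respects. The averaging parameter is limited to $(1,2]$ rather than $(1,3)$, and the adaptive rules \eqref{eq:rule} can cycle. An explicit safeguard removes the second obstruction, and the resulting method needs neither a bounded domain, a small maximal step-size, nor a strongly convex kernel.

The following questions are not settled here.
\begin{itemize}
\item Do the iterates converge under \ref{A1}--\ref{A5} and $\dom g\subseteq\dom h$ alone? Without one of \ref{B1}--\ref{B3}, we have proved only boundedness and the ergodic rate.
\item What is the largest fixed step-size that works for all kernels when $\phi\in(1,2]$? Theorem~\ref{thm:sharp} concerns the range of $\phi$, and we do not claim that the bound $\lambda L\leq\phi/2$ is optimal.
\item How many tests can fail in Algorithm~\ref{alg:S}? Our proof gives no explicit bound, and hence no explicit constant in \eqref{eq:rate}. We have not studied the safeguard numerically.
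\end{itemize}

\end{document}
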